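# Roth's theorem fails for algebraic interval exchange maps

Claude

*Autonomous unpublished manuscript*

**CONTENTS**

0. Introduction
1. Sequences of twists and interval exchange maps
2. Twists over a cyclotomic field
3. One round of the expansion
4. The complete expansion
5. Proof of Theorems A and B

References

## 0. Introduction

Let $\alpha$ be a real algebraic number of degree $k\ge2$. By Liouville's inequality, the distance from $n\alpha$ to the integers is at least $cn^{-(k-1)}$. Roth [Ro] replaced the exponent $k-1$ by $1+\varepsilon$, for every $\varepsilon>0$. For the rotation by $\alpha$, his theorem can be read in three ways:

- the first $n$ points of an orbit cut the circle into arcs of length at least $c_\varepsilon n^{-1-\varepsilon}$;
- the partial quotients of $\alpha$ grow more slowly than any power of the denominators of its convergents;
- the cohomological equation can be solved with a loss of $1+\varepsilon$ derivatives.

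Marmi, Moussa and Yoccoz [MMY] introduced interval exchange maps (i.e.m.'s) of Roth type as the higher genus counterpart of the numbers with these properties. They proved that such maps have full measure, and they solved the cohomological equation for them. Their work leaves open whether Roth's theorem itself has a counterpart.

We show that it has none. All three statements fail for some i.e.m.'s with algebraic lengths, and Liouville's exponent has the right order of magnitude.

### 0.1 Algebraic interval exchange maps

Let $T$ exchange the subintervals $I_1,\dots,I_d$ of an interval $I$, and assume that $T$ has Keane's property [Ke]. Cut $I$ at the points $T^{-j}(u)$, where $0\le j<n$ and $u$ runs over the $d-1$ points separating the $I_i$. Let $m_n(T)$ be the length of the shortest piece.

Boshernitzan [Bo1] showed that almost every $T$ satisfies Roth's inequality
$$m_n(T)\ge c_\varepsilon n^{-1-\varepsilon}\qquad\text{for all }\varepsilon>0.\tag{0.1}$$
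The first requirement in the definition of Roth type is *condition (a)* of [MMY]:
$$\|Z(i+1)\|\le C_\varepsilon\|Z(1)\cdots Z(i)\|^\varepsilon\qquad\text{for all }\varepsilon>0,$$
where the $Z(i)$ are the matrices of the accelerated Rauzy–Veech algorithm. Kim [Ki] proved that (a) is equivalent to (0.1). Chaika and Eskin [CE] proved that on every translation surface almost every direction is of Roth type.

Suppose now that the lengths of the $I_i$ belong to a number field of degree $k$. Then $m_n(T)$ is a nonzero integer combination of these lengths with coefficients $O(n)$. Taking its norm gives Liouville's inequality
$$m_n(T)\ge c\,n^{-(k-1)}.\tag{0.2}$$
In particular (0.1) holds over quadratic fields. In that case Boshernitzan and Carroll [BC], following [Bo2], even extended Lagrange's periodicity theorem. Inequality (0.1) also holds for the algebraic maps with an eventually periodic expansion [MMY, 1.3.4], and for algebraic rotations by Roth's theorem.

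### 0.2 The results

**Theorem A.** *Let $p=2k+1$ be a prime with $k\ge1000$, and let $K=\mathbb Q(\cos(2\pi/p))$, a field of degree $k$. There is a uniquely ergodic i.e.m. $T$, with Keane's property and with lengths in $K$, such that*
$$m_n(T)\le n^{-k/500}\qquad\text{for infinitely many }n.$$

Thus no exponent works for all algebraic i.e.m.'s, and the exponent in (0.2) cannot be replaced by $o(k)$. The closest precedent that we know is Mahler's example [Ma], which shows that Liouville's inequality is optimal for power series in positive characteristic.

For i.e.m.'s of restricted Roth type, Marmi and Yoccoz [MY] showed that the cohomological equation with $C^r$ data has only finitely many obstructions, for every $r>1$. This continues the work of Forni [Fo] and of [MMY]. The corresponding statement for algebraic maps is false.

**Theorem B.** *The map $T$ constructed for Theorem A does not satisfy condition (a). Moreover there is $r>1$ such that the functions of the form $\Psi-\Psi\circ T$, with $\Psi$ bounded, have infinite codimension in $C^r(\sqcup I_i)$.*

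Our maps exchange a very large number of intervals, and their lengths are not rationally independent. We do not know whether (0.1) holds for rationally independent algebraic lengths, or over cubic fields. The constants in Theorem A have not been optimized.

Algebraic maps form a countable set, so the usual construction of Liouville examples by nested choices is not available. We prescribe instead an infinite sequence of Dehn twists for which the series giving the lengths telescope.

The small numbers come from units. In a field of large degree, a very small unit can have comparatively small integer coordinates. Twisting as many times as these coordinates indicate multiplies a quantity by the unit in a short time. The expansion uses this to prepare, long in advance, the terms that make its own series telescope. The preparation adds new terms to the series. We cancel them by performing it twice, with opposite signs.

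The surfaces and twists are those of Thurston [Th] and Penner [Pe]; see also the staircase moves of [DU]. The way intermediate results are computed and erased is borrowed from reversible computation [Be], [BOC]. We also use a theorem of Hsia, Kitaoka and Kneser [HKK] on sums of squares.

### 0.3 Summary of the contents

Section 1 associates an i.e.m. to a sequence of twists and reads its Diophantine properties on that sequence. Section 2 groups twists into elementary operations on vectors with entries in $K$. Section 3 describes the basic block of the expansion, called a round, and the quantities that it consumes. Section 4 shows that a long succession of rounds can produce these quantities for the next one. The theorems are proved in Section 5.

## 1. Sequences of twists and interval exchange maps

### 1.1 Positive sequences

Let $\mathcal A,\mathcal B$ be finite indexed families of vectors of $\mathbb Z^n$; different indices may carry the same vector. Assume that $\Omega_{\alpha\beta}=\alpha\cdot\beta\ge0$ for $\alpha\in\mathcal A$, $\beta\in\mathcal B$. A vector is *full* if its products with the other family are all positive. We assume that each family contains a full vector, and that some $e\in\mathbb R^n$ has a positive product with all the vectors.

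The *twists* along $\alpha$ and $\beta$ act on $(X,Y)\in\mathbb R^n\times\mathbb R^n$ by
$$X\leftarrow X-S_\alpha\alpha,\quad S_\alpha=\alpha\cdot Y;\qquad\qquad Y\leftarrow Y-S_\beta\beta,\quad S_\beta=\beta\cdot X.$$

Apply to some $(X,Y)$ an infinite sequence of twists in which every index occurs infinitely often. The sequence is *positive* if there are arbitrarily late times at which all the $S_\gamma$ are positive, and $(X,Y)\to0$ along these times. Undoing a twist preserves the positivity of the $S_\gamma$, so they are then positive at all times.

At a given time, let $\xi_\gamma>0$ be the sum of the values of $S_\gamma$ at all future twists along $\gamma$. Taking products with $e$ shows that these series converge. We have
$$X=\sum_\alpha\xi_\alpha\alpha,\quad Y=\sum_\beta\xi_\beta\beta,\qquad S_\alpha=\sum_\beta\Omega_{\alpha\beta}\xi_\beta,\quad S_\beta=\sum_\alpha\Omega_{\alpha\beta}\xi_\alpha.\tag{1.1}$$
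A twist along $\gamma$ replaces $\xi_\gamma$ by $\xi_\gamma-S_\gamma$.

### 1.2 The surface and the map

Consider the connected bipartite graph with $\Omega_{\alpha\beta}$ edges between $\alpha$ and $\beta$. Choose a cyclic order of the edges at each vertex. Initially put $h_\gamma=1$ for all $\gamma$.

To each edge attach the parallelogram spanned by $(-\xi_\alpha,h_\alpha)$ and $(\xi_\beta,h_\beta)$. Glue its upper right side to the lower left side of the next parallelogram around $\alpha$. Glue its upper left side to the lower right side of the next one around $\beta$. This gives a translation surface, on which we mark the vertices. Its area is
$$\sum\Omega_{\alpha\beta}(\xi_\alpha h_\beta+\xi_\beta h_\alpha).\tag{1.2}$$

The parallelograms around $\alpha$ form a cylinder with core vector $(S_\alpha,H_\alpha)$, where $H_\alpha=\sum_\beta\Omega_{\alpha\beta}h_\beta$. They are separated by cross-cuts with vector $(-\xi_\alpha,h_\alpha)$. Apply a Dehn twist of the cylinder to these cross-cuts. We get a new tiling of the same surface, with the same combinatorics, in which $(\xi_\alpha,h_\alpha)$ has become $(\xi_\alpha-S_\alpha,\,h_\alpha+H_\alpha)$. The same holds for $\beta$.

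A positive sequence therefore gives a sequence of tilings of one surface, in which all the $h_\gamma$ tend to infinity. An upward vertical ray from a marked point enters a parallelogram at its lowest vertex, and stays in it for a length at least $\min h_\gamma$. Hence there is no vertical saddle connection.

Let $I$ be a side of the initial tiling, parametrized by horizontal length. The return map $T$ of the vertical flow to $I$ is an i.e.m. with Keane's property, and its return times are bounded above and below (see [Y]). Its lengths are horizontal periods of relative cycles. They are therefore *integer combinations of the initial $\xi_\gamma$*.

### 1.3 Properties of the map

Constants in this subsection depend on the surface only.

**Lemma 1.** *At any time and for any $\gamma$, we have $m_n(T)\le\xi_\gamma$ for all $n\ge Ch_\gamma$.*

*Proof.* Choose a side of type $\gamma$. Choose $x\in I$ whose forward trajectory is infinite and crosses this side at a time between $h_\gamma+1$ and $h_\gamma+C_1$. Consider the open piece containing $x$ in the partition defining $m_n$.

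If $C$ is large, this piece sweeps out an immersed strip of height greater than $2h_\gamma+C_1+1$ without meeting a marked point. The side has height $h_\gamma$ and marked endpoints, so it crosses the whole width of the strip. This width is thus at most $\xi_\gamma$. ∎

**Lemma 2.** *Suppose that some finite string of twists occurs infinitely often and contains, in this order, twists along $\alpha_0,\beta_0,\alpha_0$, where $\alpha_0$ and $\beta_0$ are full. Then $T$ is uniquely ergodic.*

*Proof.* An invariant measure gives a nonnegative weight to each side of each tiling. Let $S'_\gamma$ be the total weight of one boundary of the cylinder $\gamma$. A twist along $\gamma$ lowers the weight of each cross-cut of this cylinder by $S'_\gamma$. Hence $S'_\gamma\to0$, and so all weights tend to $0$.

The difference between the weights of two cross-cuts of one cylinder never changes, so it is zero. The weights are thus numbers $\xi'_\gamma$, related to the $S'_\gamma$ as in (1.1). Each $\xi'_\gamma$ is the sum of $S'_\gamma$ over the future twists along $\gamma$.

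Fix $M>\max\Omega_{\alpha\beta}$. At all times $S$ and $S'$ lie in the cone
$$0\le S_\alpha\le MS_{\alpha_0},\qquad0\le S_\beta\le MS_{\beta_0}.$$
Undoing a twist along $\alpha$ adds $S_\alpha(\Omega_{\alpha\beta})_\beta$ to $(S_\beta)_\beta$, and similarly for $\beta$. This preserves the cone. Undoing the given string maps all nonzero vectors of the cone to its interior, and so contracts its Hilbert metric by a definite factor [Bi].

Hence $S'$ is proportional to $S$, and $\xi'$ to $\xi$. The measure therefore gives the $I_i$ masses proportional to their lengths. These masses determine an invariant measure of a minimal i.e.m. [Y]. ∎

**Lemma 3.** *Suppose there are $c>0$, $\eta\in(0,1)$ and an index $\alpha$ such that, at infinitely many times, $\xi_\alpha H_\alpha\ge c$ and $\xi_\alpha\ge H_\alpha^\eta S_\alpha$. Then the conclusions of Theorem B hold for $1<r<1+\eta$.*

*Proof.* Drop the index $\alpha$. The area of the cylinder is at least $\xi H$, so this area is $\asymp1$ and $S=O(H^{-1-\eta})$. For large $H$, the side $I$ crosses the cylinder in $n\asymp H$ segments of a common horizontal length $\ell\asymp1/H$.

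Let $z\in(0,\ell)$ be the coordinate on these segments, measured from one boundary of the cylinder. While an orbit stays in the cylinder, it visits the segments cyclically, $z$ varies monotonically, and $T^n$ is a translation by $\pm S$.

Suppose that (a) holds, and let $Q(i)=Z(1)\cdots Z(i)$. By the Proposition and Remark 1 of [MMY, 1.3.1], the Rokhlin towers of step $i$ have widths at least $c_\varepsilon\|Q(i)\|^{-1-\varepsilon}$ and heights at least $c_\varepsilon\|Q(i)\|^{1-\varepsilon}$.

Take the first $i$ for which all heights exceed $2n$. Then $\|Q(i)\|\le n^{1+o(1)}$ by (a), so all widths exceed $2S$. For $x$ in the middle of the cylinder, two of the points $x,T^nx,T^{2n}x$ then lie in the same floor of a tower. This is impossible, since the heights exceed $2n$.

For the second assertion, consider the space of $\Phi\in C^r(\sqcup I_i)$ with uniformly bounded Birkhoff sums. It is complete for the sum of the $C^r$ norm and the supremum of the Birkhoff sums. Suppose it has finite codimension. It is then closed, being the range of a bounded operator. By the open mapping theorem, its elements have Birkhoff sums at most $C\|\Phi\|_{C^r}$.

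Fix a finite-dimensional space of smooth functions $\varphi$ supported in $(1/3,2/3)$, of dimension larger than this codimension. Put $\Phi=\ell^r\varphi(z/\ell)$ on the $n$ segments and $\Phi=0$ elsewhere. For some $\varphi$ with $\max|\varphi|=1$, the function $\Phi$ lies in our space, and $\|\Phi\|_{C^r}=O(1)$.

Follow an orbit from a maximum of $|\varphi|$ during $\lfloor c'H^\eta\rfloor$ turns, with $c'$ small. Its Birkhoff sum has size $\asymp H^\eta n\ell^r\asymp H^{1+\eta-r}$. This is unbounded, a contradiction. ∎

## 2. Twists over a cyclotomic field

### 2.1 The field and the unit $t$

Let $\mathcal O=\mathbb Z[q]$, with $q=2\cos(2\pi/p)$, be the ring of integers of $K$. The positive numbers
$$\omega_l=\frac{\sin(2\pi l/p)}{\sin(2\pi/p)},\qquad1\le l\le k,$$
form a basis of $\mathcal O$, and $\omega_1=1$. We write $z=\sum n_l(z)\omega_l$.

We have $q\omega_l=\omega_{l-1}+\omega_{l+1}$, with $\omega_0=0$ and $\omega_{k+1}=-\omega_k$. Hence each $z\in\mathcal O$ acts by a *symmetric* integer matrix $\hat z$, with $\hat z\omega=z\omega$. Its eigenvalues are the conjugates $\tau z$, with orthogonal eigenvectors $\tau\omega$, and its first row is $(n_l(z))$. Consequently, if $z>0$ and the other conjugates of $z$ are $o(z)$, then
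$$\hat z\sim z\,\omega\omega^T/|\omega|^2,\qquad\text{and in particular}\quad0<n_l(z)\asymp z.\tag{2.1}$$

For a matrix $B$ over $\mathcal O$, let $\hat B$ be the integer matrix with blocks $\hat B_{ij}$. Then $\hat B(y\otimes\omega)=(By)\otimes\omega$. If $B$ is symmetric, $\hat B$ is orthogonally equivalent to $\bigoplus_\tau\tau B$.

Call an embedding $\tau$ *positive* or *negative* according to the sign of $\tau q$. The identity is positive, and at least $k/2$ embeddings are negative. By Dirichlet's theorem we can multiply the unit $q$ by the square of a unit to obtain $t_0$ such that
$$\tau t_0>1\ \ (\tau\text{ positive}),\qquad-1<\tau t_0<0\ \ (\tau\text{ negative}),\qquad|\tau t_0|^{\pm1}<t_0^{3/k}\ \ (\tau\ne\mathrm{id}).$$
Indeed the signs are those of $q$, and the remaining conditions define a nonempty open cone of logarithmic vectors with sum zero.

From now on $t$ is a large odd power of $t_0$. It will be fixed only in Section 5. In the present section, limits refer to $t\to\infty$.

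A matrix over $\mathcal O$ depending on $t$ is *moderate* if all its conjugates are bounded by a power of $t$. A symmetric matrix $B$ is *large* if, for some invertible $P$ over $\mathcal O$ which may depend on $t$, the smallest eigenvalue of every conjugate of $P^TBP$ tends to $+\infty$. For example, $t^i-t^{-j}$ is large when $i,j$ are odd and positive.

### 2.2 Sums of squares

The theorem of [HKK] states that a positive definite integral lattice of rank at least $2n+3$ represents every positive definite lattice of rank $n$ which it represents locally and whose minimum is large enough.

Over each ring of $\ell$-adic integers, $\mathbb Z^{8n}$ is isometric to the odd unimodular lattice of signature $(4n,4n)$. The latter represents all integral forms of rank $n$. Thus every symmetric integer $n\times n$ matrix with large enough smallest eigenvalue is a sum of $8n$ matrices $\gamma\gamma^T$, with $\gamma\in\mathbb Z^n$.

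**Lemma.** *For each $n$ there are $M,\kappa>0$ with the following property. Let $B$ be a symmetric integer $n\times n$ matrix with $B\ge M\,\mathrm{Id}$, and let $f\in\mathbb R^n$ be nonzero. Then $B$ is a sum of matrices $\gamma\gamma^T$, with $\gamma\in\mathbb Z^n$ and $\gamma\cdot f\ge\kappa\sqrt{f\cdot Bf}$.*

*Proof.* Normalize $f$ by $f\cdot Bf=1$, and put $b=Bf$. Then $b\cdot f=1$, $bb^T\le B$ and $|f|\le M^{-1/2}$. Let $\epsilon$ be small and then $M$ large, both in terms of $n$. Every integer vector $z$ with $\|z-\epsilon b\|_\infty\le1$ satisfies
$$z\cdot f\ge\epsilon/2,\qquad zz^T\le(2\epsilon^2+2n/M)B.$$

These vectors represent all classes modulo 2. So $B$ is congruent modulo 2 to a sum $B_0$ of at most $n^2$ such matrices $zz^T$. Fix one more such vector $z$ and write
$$B=B_0+16n\,zz^T+2B'.$$
Then $B'$ is integral and $B'\ge B/4$. Hence $B'=\sum_{i=1}^{8n}\gamma_i\gamma_i^T$, and we may take $\gamma_i\cdot f\ge0$.

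If $\gamma_i\cdot f\ge\epsilon/4$, keep the term $2zz^T+2\gamma_i\gamma_i^T$ as it is. Otherwise write it as the sum of the squares of $z+\gamma_i$ and $z-\gamma_i$. This gives the lemma with $\kappa=\epsilon/4$. ∎

Since $f$ is arbitrary, it suffices that $B\ge M\,\mathrm{Id}$ in some basis of $\mathbb Z^n$.

### 2.3 Registers and moves

A *state* is a pair of vectors $x,y$ with entries in $K$. We identify it with $(X,Y)=(x\otimes\omega,y\otimes\omega)$. Each pair $(x_i,y_i)$ is called a *register*. A register
- has *slow content* $z$ if it equals $(tz,z)$;
- has *fast content* $z$ if it equals $(tz,-z)$;
- is *empty* if it equals $(0,0)$.

Contents are slow unless stated otherwise.

Register $0$ is the *carrier*. Together with a set $V$ of $5k+1$ registers, it forms the *block*. A second copy of the block is called the *mirror*. There will be many other registers, and the lower bound required of $t$ may depend on their number.

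For a symmetric matrix $B$ over $\mathcal O$, the *$x$-move* is $x\leftarrow x-By$ and the *$y$-move* is $y\leftarrow y-Bx$. If $\hat B=\sum\gamma\gamma^T$, the move is the composition of the twists along the vectors $\gamma$. Each of the corresponding $S_\gamma$ is a $K$-linear form in the registers on which $B$ is supported.

Let $\mathbf e_i$ be the coordinate vectors and put $e=\mathbf e_0\otimes\omega/|\omega|$. Fix an angle $\delta<\pi/10$ with $2\sqrt{5k+2}\,\sin\delta<\kappa$, where $\kappa$ is valid in Lemma 2.2 for all $n\le k(5k+2)$. An integer vector is
- *narrow* if its angle with $e$ is less than $\delta$;
- *wide* if this angle is less than $\pi/2-\delta$ and the vector vanishes on the mirror.

For a narrow vector $\gamma$ supported on the block, let $(\gamma,\pm\gamma)$ be the vector equal to $\gamma$ on the block and to $\pm\gamma$ on the mirror.

In $\mathcal A$ we allow narrow vectors, wide vectors and the vectors $(\gamma,\gamma)$. In $\mathcal B$ we allow narrow vectors and the vectors $(\gamma,-\gamma)$. All products between the two families are positive, except that $(\gamma,\gamma)\cdot(\gamma',-\gamma')=0$. Thus narrow vectors are full and the assumptions of 1.1 hold. A move is *admissible* if it decomposes into allowed twists.

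**Lemma.** *Let $B$ be a large matrix on a set of registers containing the carrier.*

1. *Suppose that for some scalar $M=M(t)>0$ we have $B/M\to ss^T$ and $\tau B/M\to0$ for $\tau\ne\mathrm{id}$, where $s$ makes an angle less than $\delta$ with $\mathbf e_0$. Then $\hat B$ is a sum of squares of narrow vectors.*
2. *Suppose that $B$ involves at most $5k+2$ registers, none in the mirror, and that $B/t\to\mathrm{Id}$ and $\tau B/t\to0$ for $\tau\ne\mathrm{id}$. Then $\hat B$ is a sum of squares of wide vectors.*

*Proof.* In the first case apply Lemma 2.2 to the unit vector $f$ in the direction of $s\otimes\omega$. The component of $\gamma$ along $f$ is at least $c\sqrt M$. The square of its orthogonal component is at most $\operatorname{tr}\hat B-f\cdot\hat Bf=o(M)$.

In the second case take $f=e$. Then $\gamma\cdot e\ge(\kappa-o(1))\sqrt t$, while $|\gamma|^2\le\operatorname{tr}\hat B\le(5k+2+o(1))t$. ∎

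### 2.4 Instructions

**Proposition.** *Let $\Xi,\Upsilon,\Xi',\Upsilon'$ be moderate matrices with $r$ columns, whose rows are indexed by a group of registers other than the carrier. Assume that:*

- *each of $\Upsilon,\Upsilon'$ has an $r\times r$ submatrix invertible over $\mathcal O$;*
- *$Q=\Upsilon^T\Xi$ and $Q'=\Upsilon'^T\Xi'$ are symmetric;*
- *$\tau(Q-Q')\ge t^c\,\mathrm{Id}$ for some $c>0$ and all $\tau$.*

*Then a string of admissible moves transforms $(\Xi Z,\Upsilon Z)$ into $(\Xi'Z,\Upsilon'Z)$ for every $Z\in K^r$. It uses $2r$ auxiliary registers, empty before and after, and multiplies the content of the carrier by an even power of $t^{-1}$. It can act in parallel on any number of disjoint groups, and this power depends neither on their number nor on $t$.*

*Proof.* Ignore the carrier at first. Suppose we wish to replace $\Xi$ by a moderate matrix $\Xi_1$ while keeping $\Upsilon$. Assume that $\Delta=\Upsilon^T(\Xi-\Xi_1)$ is symmetric and that the smallest eigenvalues of its conjugates tend to $+\infty$.

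Make a moderate change of basis on $y$, and the dual change on $x$, so that $\Upsilon=\binom{\mathrm{Id}}{0}$. Then $\Xi-\Xi_1=\binom{\Delta}{F}$ with $F$ moderate. The $x$-move with matrix
$$\begin{pmatrix}\Delta&F^T\\F&(t^i-t^{-i})\,\mathrm{Id}\end{pmatrix}$$
makes the replacement, and this matrix is large if $i$ is a big enough odd integer. The same argument applies to $y$-moves.

Let $P_1,P_2$ be the inclusion matrices of two sets of $r$ auxiliary registers. Choose moderate matrices $\Upsilon_*,\Upsilon'_*$, supported on the original group, with $\Upsilon^T\Upsilon_*=\Upsilon'^T\Upsilon'_*=\mathrm{Id}$. With $w=\lfloor\log t\rfloor\,\mathrm{Id}$, put
$$\Xi_1=\Upsilon_*(Q-w)+P_1(Q-2w)+P_2,\qquad\Xi_2=\Upsilon'_*(Q'+w)+P_1(Q'+2w)+P_2.$$
Along the path
$$(\Xi,\Upsilon)\to(\Xi_1,\Upsilon)\to(\Xi_1,P_1)\to(\Xi_2,P_1)\to(\Xi_2,\Upsilon')\to(\Xi',\Upsilon'),$$
the pairing of the two matrices takes the values $Q,\ Q-w,\ Q-2w,\ Q'+2w,\ Q'+w,\ Q'$. At each step, the matrix that is kept has an invertible $r\times r$ submatrix. So the path consists of five moves with large moderate matrices.

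It remains to make these moves admissible. Take odd positive integers $l_0=1,l_1,\dots,l_{2s}=1$ with $l_{i+1}\le l_i+2$. On the carrier, perform alternately $x$-moves and $y$-moves with coefficients $t^{l_i}-t^{-l_{i+1}}$, for $0\le i<2s$. They multiply a slow content by $t^{-(l_1+\dots+l_{2s})}$.

Arrange that five consecutive $l_i$, starting at an even index, are so big that $t^{l_i}$ dominates all conjugates of our five matrices. At these five places, take the direct sum of the carrier's coefficient with the copies of the corresponding matrix. Lemma 2.3(1) then applies to every move, with $s=\mathbf e_0$. ∎

We call such a string an *instruction*. The pair of carrier moves with $l_0=l_1=l_2=1$ is an *idle step*; it multiplies the carrier by $t^{-2}$. We say that a register holds the *debt* $z$ if it equals $((t^{-1}-3t)z,z)$. The following are instructions.

- **(I1)** Contents $Z\in K^r$ become $t^{-E}GZ$. Here $G$ is moderate and invertible over $\mathcal O$, and $E$ is any big enough integer. For $G=1$ we may take $E=1$.
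- **(I2)** A fast content $t^{-1}z$ is moved to an empty register, where it becomes the fast content $z$.
- **(I3)** A slow content $z$ becomes $t^{-1}z$, and an empty register receives the fast content $z$.
- **(I4)** A fast content $z$ is erased, and two empty registers receive the slow content $z$ and the debt $z$.
- **(I5)** A debt $z$ is erased, while a slow content $t^2z$ becomes $t^{-2}z$.

Indeed $Q-Q'$ equals, respectively,
$$t\,\mathrm{Id}-t^{1-2E}G^TG,\qquad t-t^{-1},\qquad2t-t^{-1},\qquad t-t^{-1},\qquad t^5-3t+t^{-1}-t^{-3}.$$
In each case the first term dominates at positive embeddings and the last term at negative ones.

### 2.5 Tilts and long twists

Let $s=(1,\mu)$ be a vector over $\mathcal O$, independent of $t$, at an angle less than $\delta$ from $\mathbf e_0$. Here $\mu$ is indexed by at most $5k+1$ registers outside the mirror. Put
$$\Theta=t^3ss^T+t\operatorname{diag}(0,\mathrm{Id}).$$
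This matrix is congruent to $\operatorname{diag}(t^3,t\,\mathrm{Id})$ by a constant unipotent matrix. Hence $t\,\mathrm{Id}-\Theta^{-1}$ and $\Theta-t^{-1}\mathrm{Id}$ are large.

By Lemma 2.3, the $x$-move with the first matrix and the $y$-move with the second are admissible. Their composition is the *tilt* along $s$. It multiplies the vector of slow contents by $t^{-1}\Theta^{-1}$, that is,
$$(b,Z)\mapsto(t^{-4}b-\mu\cdot Z',\,Z'),\qquad Z'=t^{-2}(Z-\mu b).\tag{2.2}$$

Fix a unit $\lambda$ with $0<\lambda<\tan\delta$, and put $g_v=\mathbf e_0+\lambda\mathbf e_v$ for $v\in V$. Let $\kappa_v>0$ be units independent of $t$, and let $N_v\ge0$ be integers. The *long twist* consists of the $x$-moves and then the $y$-moves with respective matrices
$$t^4\kappa_v^2\,(g_v,g_v)(g_v,g_v)^T,\qquad t^2\kappa_v^2\,(g_v,-g_v)(g_v,-g_v)^T,$$
each repeated $N_v$ times. These moves are admissible, because by (2.1) the columns of $\widehat{t^i\kappa_vg_v}$ are narrow for $i=1,2$.

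Suppose that the block has slow contents $U$ and the mirror has fast contents $W$. A direct computation shows that the long twist subtracts the same vector
$$t^3\sum_v\kappa_v^2N_v\,\big(g_v\cdot(U-W)\big)\,g_v\tag{2.3}$$
from both $U$ and $W$. The numbers $S_\gamma$ attached to $v$ are constant multiples of $g_v\cdot(U-W)$.

### 2.6 Multiplication by a long twist

Divide $V$ into $4k$ indices $(l,\pm)$ with $1\le l\le2k$, a further $k$ indices $l'$ with $1\le l\le k$, and one index $*$. Put
$$\ell_{(l,\pm)}=1,\qquad\ell_{l'}=\omega_l,\qquad\ell_*=4k+\sum\omega_l.$$

Units are dense in $\mathbb R$. Choose $\kappa_{(l,\pm)}=1$, and choose the other $\kappa_v$ very close to $\sqrt{\ell_v}$. Define $s=(1,\mu)$ by
$$\kappa_v^2\,(g_v\cdot s)=\ell_v.\tag{2.4}$$
Then $\mu$ has entries in $\mathcal O$, it is as small as we wish, and $\mu_{(l,\pm)}=0$. A long twist will always be followed by the tilt along this $s$. We will always have $N_{(l,+)}=N_{(l,-)}$; we denote this number by $N_l$ and put
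$$u=\sum_{l=1}^k(N_l-N_{k+l})\,\omega_l.$$

Let a register outside the block hold $z$. We multiply $z$ by $u$ as follows.

1. Use (I1) to add $\pm z$ to the registers $(l,\pm)$. With the factor in (I1), the content of our register and the amounts added become $z_1=t^{-E}z$ and $\pm z_1$.
2. Perform the long twist and the tilt. By (2.3) and (2.2), the added amounts contribute the fast content $z_{l,\pm}=\mp t^3\lambda^2N_lz_1$ to the mirror register $(l,\pm)$. They contribute $t^{-2}(\pm z_1+z_{l,\pm})$ to the block register $(l,\pm)$. They contribute nothing elsewhere, because the two signs cancel in the carrier and in its mirror.
3. The mirror will contain nothing else at this moment. Apply (I4) to each $z_{l,\pm}$.
4. Use (I1), with a unipotent matrix independent of $E$ and of the $N_l$, to remove the contributions from the block and to write $uz_1$ in an empty register.

We are left with the contents $t^{-2E}z$ and $t^{-2E}uz$. There are also *by-products*, namely the debts $z_{l,\pm}$ and the contents $t^{-E}z_{l,\pm}$. Whatever else the registers $(l,\pm)$ held is only multiplied by $t^{-E}$, in steps 1 and 4.

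### 2.7 Slots

Consider the following finite list of matrices:

- the scalars $1$ and $t^{\pm1}$, and the matrices $\hat t^{\pm1}$;
- the signed $2\times2$ permutation matrices;
- the elementary $2\times2$ matrices with entry $\pm1$ or $\pm q$;
- the two matrices used in 2.6.

Fix an exponent $E$ valid for all of them. The *basic instructions* are the corresponding instances of (I1), multiplication by $t^{-1}$, and (I2)–(I5). Each may act on many groups in parallel.

A *slot* is a string of at most 100 basic instructions, followed by at least one idle step. We choose the number of idle steps so that every slot multiplies the carrier by the same factor
$$\sigma=t^{-E_0}.$$
The even integer $E_0$ depends neither on $t$ nor on the number of registers.

## 3. One round of the expansion

The expansion will be divided into *stages*, indexed by the large integers $m$. Each stage consists of $R$ *rounds*. The integer $R$, and a smaller integer $L$, will be chosen in Section 4. A number, or a set of functions of $(t,m)$, is called *fixed* if it does not depend on $L$ and $R$. We write $(Df)(m)=f(m+1)$.

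### 3.1 Scales

Put $A=\lfloor k/50\rfloor-1$, $a_0=a_1=1$ and $a_{n+1}=Aa_n+a_{n-1}$. Define
$$a(m)=a_{\lfloor m/8\rfloor},\qquad a'(m)=a_{\lfloor m/8\rfloor+1}.$$
Let $\mathbf 1_i$ be the indicator of $m\equiv i\pmod 8$, and let $\chi$ be the indicator of odd $m$. The group $\Lambda$ generated by the sequences $\mathbf 1_i,\mathbf 1_ia,\mathbf 1_ia'$ is invariant under $D^{\pm1}$. It is also generated by the family $J$ of the 64 nonnegative sequences
$$\mathbf 1_iw+\chi,\qquad\mathbf 1_iw+1-\chi\qquad(i\bmod8,\ \ w\in\{0,1,a,a'\}).$$
Their sum is $2(a+a')+34$. A *decay* is a function $t^{-j}$, where $j$ is a sum of members of $J$.

Put
$$\vartheta=t^{E_0(a+a')+E_1},\qquad\theta=t^{267}\sigma^{-2(a+a')-38}\,\vartheta^2.\tag{3.1}$$
For given $t$ we have $\theta\asymp\vartheta^4$. Also $D^l\theta\le\theta^{A+1}$ for $0\le l\le7$.

For these $l$, the exponent of $D^l\theta$ has coefficients at least $4E_0$ on all the $\mathbf 1_ia$ and $\mathbf 1_ia'$. We fix $E_1$ so big that each of these eight exponents is a combination of all members of $J$ with positive integer coefficients.

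The *scales* $\rho_\nu$, $\nu\ge0$, are defined by
$$\rho_0(m)=\prod_{0\le m'<m}\theta(m')^{-R},\qquad\rho_\nu=\rho_0\theta^{-\nu}\quad(0\le\nu\le R),\qquad\rho_{\nu+R}=D\rho_\nu.$$
The choice of $E_1$ has the following consequence.

**Lemma.** *For every finite set $F\subset\Lambda$ and every big enough $L$, independently of $R$, the function $t^j\rho_{\nu'}/\rho_\nu$ is a decay whenever $j\in F$ and $\nu+L\le\nu'\le8R$.* ∎

### 3.2 The ring of coefficients

Let $\Gamma$ be the matrix of the map
$$(z_1,\dots,z_{E_0},w)\mapsto(t^{-1}z_{E_0},\,t^{-1}z_1,\dots,t^{-1}z_{E_0-1},\,w+z_1).$$
On the plane of $(z_1,w)$, its power $\Gamma^{E_0}$ acts by $(z_1,w)\mapsto(\sigma z_1,w+z_1)$.

Let $\mathcal P$ be the ring of functions of $(t,m)$ generated by $\mathcal O$ and by the entries of
$$G^{\pm j(m)},\qquad j\in J,\quad G\in\Big\{\hat t,\ \begin{pmatrix}1&1\\0&1\end{pmatrix},\ \Gamma\Big\}.$$
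This ring is invariant under $D^{\pm1}$. For every $j\in\Lambda$ it contains
$$j,\qquad t^j,\qquad n_l(t^j),\qquad\frac{\sigma^j-1}{\sigma-1}.\tag{3.2}$$
Each $w\in\mathcal P$ satisfies $|w|\le\theta^C$ for large $t$ and $m$, with $C$ depending only on $w$.

We now specify the long twist. Put
$$u=t^{2E}(D^7\theta)^{-4},\qquad u'=\vartheta^2-t^{-3}-\ell_*-2\sum_{l=1}^kn_l(2\vartheta+u).$$
For $1\le l\le k$, put
$$N_l=n_l(\vartheta+u)+\chi,\quad N_{k+l}=n_l(\vartheta)+\chi,\quad N_{l'}=n_l(u')+\chi,\quad N_*=1-\chi.$$
These sequences belong to $\mathcal P$, the notation $u$ agrees with 2.6, and
$$1+t^3\sum_v\ell_vN_v=t^3\vartheta^2.\tag{3.3}$$

For given $t$, as $m\to\infty$, every conjugate of $u$ is
$$O\big((D^7\theta)^{12/k}\big)=O\big(\vartheta^{48(A+1)/k}\big)=o(\vartheta).$$
This is the main use of the large degree. By (2.1), all $N_v$ are nonnegative for large $m$, with $N_l\asymp\vartheta$ and $N_{l'}\asymp\vartheta^2$.

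### 3.3 Telescoping sequences

A sequence *telescopes* if it equals $F-DF$, where $F$ takes values in $K$ and tends to $0$. Such sequences form a $K$-vector space, invariant under $D^{\pm1}$, and their sums belong to $K$.

We have $\rho_0\le\theta^{-R/(A+1)}$. We assume $R$ so big that $w\rho_0\to0$ for each $w$ in the fixed finite subset of $\mathcal P$ that occurs below.

**Lemma.** *Let $\varphi$ be one of the $N_v$, or one of the $\sigma^j$ with $j\in J$. There are $\psi_2,\dots,\psi_5\in\mathcal P$ such that $\sum\psi_l=1$ and $\sum\psi_lD^{-l}\varphi=\varphi$.*

*Proof.* Let $j$ denote $N_v$ in the first case and the exponent in the second. The difference $j(m)-j(m-1)$ is constant and equal to $\pm1$ on each residue class modulo 8, with at most two exceptions. For $N_v$, the exceptions come from the jumps of $\vartheta$ and of $u$.

On each class we can therefore choose $l\in\{2,3,4\}$ with $j(m-l)-j(m-l-1)=\pm1$. By (3.2), the quotient
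$$\frac{\varphi(m)-\varphi(m-l)}{\varphi(m-l)-\varphi(m-l-1)}$$
agrees on this class with an element of $\mathcal P$. This expresses $\varphi(m)$ as an affine combination of $\varphi(m-l)$ and $\varphi(m-l-1)$. We combine the classes using the $\mathbf 1_i\in\mathcal P$. ∎

For $z=w\rho_\nu$, put
$$[z]_\varphi=z-\sum_{l=2}^5D^l(\psi_lz).$$
Then *both $[z]_\varphi$ and $\varphi\,[z]_\varphi$ telescope*, because
$$[z]_\varphi=\sum_l(1-D^l)(\psi_lz),\qquad\varphi\,[z]_\varphi=\sum_l(1-D^l)(\psi_l\,z\,D^{-l}\varphi).$$

### 3.4 Description of a round

Let $0\le\nu<R$. In round $\nu$ we write $z\approx z'$ if
$$z-z'=\sum_{l=2}^5w_l\,\rho_{\nu+lR},$$
with the $w_l$ in a fixed finite subset of $\mathcal P$.

The round consumes contents prepared in advance, called *supplies*, each kept in its own register. It leaves behind contents called *remainders*.

Suppose that the carrier holds a telescoping sequence $b$, and that $b'\approx t^{-4}b$ also telescopes. Apply the tilt with $\mu=\lambda$ to the carrier and the supply
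$$\lambda b+t^2\lambda^{-1}(t^{-4}b-b').\tag{3.4}$$
By (2.2), the carrier becomes $b'$ and the remainder is $\lambda^{-1}(t^{-4}b-b')\approx0$. We call this an *adjustment* to $b'$.

The round starts with a telescoping content $\approx\rho_\nu$ in the carrier. The rest of the block and the mirror are empty. There are four parts.

**(i) Loops.** For each $j\in J$ in turn, proceed as follows. If the carrier is $\approx w\rho_\nu$, adjust it to $b=[t^{-4}w\rho_\nu]_{\sigma^j}$. Then repeat one slot $j(m)$ times; this is the *loop* of length $j$. The final content $\sigma^jb$ telescopes. So does the sum of the contents at the start of the repetitions, which is
$$(b-\sigma^jb)/(1-\sigma).\tag{3.5}$$

**(ii) Two slots.** The first one moves supplies into the registers $V$ and the mirror, using (I1) and (I2). They are chosen so that after the second slot these registers hold the contents $U_v$ and $W$ defined below.

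**(iii) The long twist.** Put $\rho=t^4\sigma^{-2}\rho_{\nu+1}$. Define a vector $U^+$ on the block by
$$U_0^+=\rho-D^2\rho,\qquad g_v\cdot U^+=[\ell_v\kappa_v^{-2}\rho]_{N_v},$$
and put
$$W=t^3\sum_v\kappa_v^2N_v\,(g_v\cdot U^+)\,g_v,\qquad U=U^++W.$$
All entries of these vectors telescope. By (2.4) and (3.3), we have $U^+\approx\rho s$ and $U_0\approx t^3\vartheta^2\rho$.

The carrier is now $\approx t^{-256}\sigma^{2(a+a')+36}\rho_\nu$. By (3.1), we can adjust it to $U_0$. We then perform the long twist. By (2.3), it empties the mirror and leaves $U^+$ in the block. The tilt along $s$ leaves a content $\approx t^{-4}\rho$ in the carrier, and remainders $\approx0$ in $V$.

**(iv) Two slots.** The second one moves these remainders out of the block. The carrier ends with a telescoping content $\approx\rho_{\nu+1}$, which does not depend on its content at the start of the round.

We record three properties.

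- All supplies and remainders telescope.
- Remainders are $\approx0$. Each supply is $\approx w\rho_\nu$, with $w$ in a fixed finite subset of $\mathcal P$. For given $t$, the term $w\rho_\nu$ is at most a constant times the corresponding term of the carrier when the supply is used.
- By (3.4), the first supply of the round is $\approx\lambda\rho_\nu$.

The adjustments, the first slot of (ii) and the last slot of (iv) are the *private* part of the round. Everything else is its *common* part.

## 4. The complete expansion

### 4.1 Programs

The common part of a round can perform one *operation* on a separate set of work registers. An operation is a slot, a loop, or the multiplication of 2.6. In the last case we use the two common slots, and we multiply the supplies for the registers $(l,\pm)$ by $t^E$ in advance. Unused slots consist of idle steps.

A *program* is a finite sequence of operations, one per round. Its effect on the work registers is linear.

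Any decay can be applied to any set of slow registers, by loops of the instruction $z\mapsto t^{-1}z$. The number of operations depends only on the decay.

**Lemma.** *For each $w\in\mathcal P$ there are a decay $d$ and a program which transforms $(z,z')$ into $d\,(z,z'+wz)$. It can act in parallel on any number of disjoint pairs, with the same $d$ and the same number of operations.*

*Proof.* For $w=\pm1$ or $\pm q$, this is a basic instruction.

Let $G$ be one of the three matrices in 3.2. Up to a power of $t^{-1}$, each of $G^{\pm1}$ is performed by one slot. For $\Gamma$ this uses the fact that a cyclic permutation is a product of two involutions. Hence a loop performs $G^{\pm j}$ up to a decay. After each operation, we apply its decay to the other registers involved.

To treat an entry of $G^{\pm j}$, add $z$ to the appropriate register of an empty group and apply $G^{\pm j}$. Add the appropriate register of the group to $z'$, or subtract it. Then apply $G^{\mp j}$ and subtract $z$, which empties the group.

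Sums are treated by composition. For a product $w_1w_2$, add $w_1z$ to an empty register, add $w_2$ times this register to $z'$, and subtract $w_1z$ from the register. ∎

Call two tuples of sequences *equivalent* if each is obtained from the other by a matrix with the following properties: its entries lie in a fixed finite subset of $\mathcal P$, and the number of nonzero entries in each row and each column has a fixed bound.

**Corollary.** *If $Z$ and $Z'$ are equivalent, a program with a fixed number of operations transforms $(Z,0)$ into $(0,dZ')$, where $d$ is a fixed decay.*

*Proof.* First add the expressions of the entries of $Z'$ to the empty registers. Then subtract from each entry of $Z$ its expression in terms of $Z'$.

Each of these two steps splits into a fixed number of layers, each consisting of additions with one coefficient on disjoint pairs. Apply the lemma to each layer, and apply its decay to the remaining registers. Empty layers are treated like the others, so that $d$ is fixed. ∎

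### 4.2 Reaching new scales

Decays alone are too slow to keep ahead of the carrier. The multiplication of 2.6 gains four scales in one round.

**Proposition.** *Suppose that $Z$ is equivalent to $(\rho_\nu)_{R-L\le\nu\le7R}$ and that $Z'$ is equivalent to $(\rho_\nu)_{R\le\nu\le8R}$. Let $L$ be a big enough multiple of 4, and let $R>L$ be a multiple of 4. Then a program with at most $R/4+C(L)$ operations transforms $Z$ into $Z'$. All other work registers are empty before and after it.*

*Proof.* We say that a register is *at level* $\nu$ if it holds $t^j\rho_\nu$, with $j$ in a fixed finite subset of $\Lambda$. The decays $d_1,\dots,d_4$ below are fixed, so $L$ can be chosen after them and after this subset.

*Step 1.* By Corollary 4.1, transform $Z$ into $(d_1\rho_\nu)_{R-L\le\nu\le7R}$.

*Step 2.* Put $n=(R-L)/4$ and $z_i=d_1\rho_{7R+4i}$. For $0\le i<n$ we have $z_{i+1}=t^{-2E}uz_i$. Starting from $z_0$, perform $n$ multiplications. This leaves one register at each level $7R+4i$, $0\le i\le n$. The by-products of the $i$-th multiplication are debts $wz_i$ and contents $t^{-E}wz_i$, where $w$ runs over a fixed list in $\mathcal P$.

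*Step 3.* We erase the by-products, in parallel for all $i<n$. By Lemma 4.1, there is a decay $d_2$ and a program which turns $d_2^{-1}z_i$ and some empty registers into $z_i$ and the contents $t^2wz_i$.

To obtain $d_2^{-1}z_i$, copy the register at level $7R+4i-L$ and apply a decay to the copy. Lemma 3.1 allows this.

Now (I5) erases the debts. The remaining contents are fixed multiples of $z_i$, and we erase them against $z_i$ by Lemma 4.1. Only $d_3z_i$ is left. We make two more copies of it.

*Step 4.* The nonempty registers are now as follows:

- one at each level $\nu$ with $R-L\le\nu<7R$;
- four at each level $7R+4i$ with $0\le i<n$;
- one at level $7R+4n=8R-L$.

Assign to a single register at level $\nu$ the target $\nu+L$. Assign to a group of four at level $\nu$ the targets $\nu+L,\dots,\nu+L+3$. Each integer of $[R,8R]$ is then a target exactly once.

Let $d_4$ be the decay given by Corollary 4.1 for passing from $(\rho_\nu)_{R\le\nu\le8R}$ to $Z'$. By Lemma 3.1, decays transform our registers into $(d_4^{-1}\rho_\nu)_{R\le\nu\le8R}$.

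*Step 5.* By Corollary 4.1 and linearity, transform this tuple into $Z'$.

The decays used in Steps 3 and 4 belong to a finite set which depends on $L$ but not on $R$. So the number of operations outside Step 2 is bounded in terms of $L$. ∎

### 4.3 A stage

Define the telescoping sequences
$$\rho'_\nu=(1-D)(\chi\rho_\nu),\qquad\rho''_\nu=(1-D)\big((1-\chi)\rho_\nu\big).$$
Since $D\chi=1-\chi$, they satisfy
$$\rho_\nu=\chi\rho'_\nu+(1-\chi)\rho''_\nu,\qquad\rho_{\nu+R}=-(1-\chi)\rho'_\nu-\chi\rho''_\nu.\tag{4.1}$$

At the start of stage $m$, the carrier holds the content left by round $R-1$ of stage $m-1$. A *store* holds the supplies of the $R$ rounds of stage $m$. An *input bank* holds, up to fixed powers of $t$, the following slow contents:

1. $\rho'_\nu$ and $\rho''_\nu$, for $R-L\le\nu\le6R$;
2. the values of the fast supplies of stage $m+1$;
3. the remainders of stage $m-1$.

All other registers are empty.

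The contents of the input bank are equivalent to $(\rho_\nu)_{R-L\le\nu\le7R}$. Indeed they involve only these scales, and (4.1) recovers all of them from item 1.

The stage must produce items 1 and 2 for the next stage, together with the slow supplies of stage $m+1$. This output is equivalent to $(\rho_\nu)_{R\le\nu\le8R}$. It involves only these scales, and (4.1) recovers those with $\nu\ge2R-L$. For $R\le\nu<2R$, the scale $\rho_\nu$ is then recovered from the first supply of round $\nu-R$, since $\lambda$ is a unit.

These equivalences persist when entries are multiplied by signs and by fixed powers of $t$. Choose $L$ as in Proposition 4.2. Then choose $R$ so big that the number $n_0$ of operations of the program satisfies $2n_0+2\le R$.

The stage consists of the $R$ rounds of 3.4, with the following additions.

- **Last slot of round 0.** Apply (I3) to item 2. This writes the fast supplies of stage $m+1$ in a second store. Copy the input bank to the work registers, and multiply the copy once more by $t^{-E}$. Call the result $Z$.
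- **Rounds $1,\dots,n_0$.** Run the program, obtaining $Z'$.
- **Last slot of round $n_0$.** Set $Z'$ aside. Move the input bank to the work registers with a change of sign. They now hold exactly $-Z$.
- **Rounds $n_0+1,\dots,2n_0$.** Run the same program again, obtaining $-Z'$.
- **Last slot of round $R-1$.** Erase the first output against the second. Move the remainders to the input bank, and the second store to the first. Distribute the second output between the input bank and the store.

Each of these three slots needs only a few basic instructions, acting in parallel. They introduce signs and fixed powers of $t$, which we compensate in the definition of $Z'$ and of item 2.

Thus stage $m$ transforms the state prescribed for $m$ into the state prescribed for $m+1$. Its moves do not depend on $m$. Only the numbers of repetitions $j(m)$ and $N_v(m)$ do.

## 5. Proof of Theorems A and B

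### 5.1 The sequence of twists

Increase $R$ if necessary, so that $w\rho_{R-L}=o(\rho_1)$ for all $w$ in the fixed finite sets above. The number of registers is now determined. Fix $t$ so large that all moves are admissible. Start at a stage $m_0$ beyond which all $N_v$ are nonnegative. From now on, constants may depend on everything except $m$.

A *position* is the place of a move within a stage. The repetitions of a move in a loop or in a long twist count as one position. Decompose the move at each position into allowed twists, and give these twists their own indices in $\mathcal A$ or $\mathcal B$. The same indices serve at every stage.

There is one exception: *corresponding positions in the common parts of the two runs of the program share their indices.* We obtain two finite families, and every index is used infinitely often.

**Lemma.** *This sequence of twists is positive.*

*Proof.* In round 0 of stage $m$, consider the loop of length $\mathbf 1_ia+\chi$ with $i\equiv m\pmod8$. Stop after half of its repetitions.

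The terms $w\rho_\nu$ of the supplies still to be used in this stage are at most a constant times the content of the carrier at the end of the loop. All other terms in all registers are $o(\rho_1)$, except for the main term of the carrier, which is positive.

Since $a(m)\to\infty$, the directions of $X$ and $Y$ at these times tend to $e$. Hence all $S_\gamma$ are positive for large $m$. Also $(X,Y)\to0$. ∎

Let $T$ be the i.e.m. given by 1.2. It has Keane's property. Two consecutive repetitions of a slot in a loop form a string as in Lemma 2 of 1.3, so $T$ is uniquely ergodic.

### 5.2 The lengths are algebraic

For an index $\gamma$, let $\Sigma_\gamma(m)$ be the sum of $S_\gamma$ over the twists along $\gamma$ in stage $m$. The initial value of $\xi_\gamma$ is $\sum_{m\ge m_0}\Sigma_\gamma(m)$. By 1.2, it suffices to prove that $\Sigma_\gamma$ telescopes.

During a run of the program, split the state linearly into two parts. The *work part* comes from the contents of the work registers at the start of the run. The *main part* is the rest. Outside the runs there is only a main part.

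By 2.6, the work part always vanishes on the carrier. It also vanishes on the block and the mirror whenever these are loaded or unloaded. So private moves never involve it, except for the transfers between runs in 4.3. Those transfers act on constant multiples of $Z$ and $Z'$, which telescope.

At corresponding common positions of the two runs, the work parts are opposite and the numbers of repetitions are equal. The indices are shared, so the contributions of the work parts to $\Sigma_\gamma$ cancel.

For the main part there are three cases.

- At a position which is not repeated, the main part is a constant linear function of telescoping contents.
- In a loop, it vanishes on all registers involved, except for the carrier. Its contribution is a constant multiple of (3.5).
- In a long twist, its contribution is a constant multiple of $N_v\,[\ell_v\kappa_v^{-2}\rho]_{N_v}$.

The constants belong to $K$, and each of these sequences telescopes by 3.3. Hence the lengths of $T$ belong to $K$.

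### 5.3 Heights

Consider a time which follows an idle step by a bounded number of twists, and at which the carrier has slow content $b$. Taking products with $e$ in (1.1) gives
$$\sum\xi_\alpha\asymp\sum\xi_\beta\asymp b.$$

Let $\beta$ be an index of the $y$-move of the idle step. The vectors of both moves of this step are full, so $h_\beta\asymp\max_\gamma h_\gamma$. The area (1.2) is constant and $\beta$ is full. It follows that
$$h_\beta\asymp1/b,\qquad H_\alpha\asymp1/b\quad\text{for all }\alpha\in\mathcal A.\tag{5.1}$$

### 5.4 End of the proof of Theorem A

Let $\beta$ be an index of the last move of a stage. This move is private and belongs to an idle step, so $\beta$ is used once per stage. At the end of stage $m$, we have by (5.1)
$$h_\beta\asymp\rho_0(m+1)^{-1},\qquad\xi_\beta\asymp\sum_{m'\ge m+2}\rho_0(m')\asymp\rho_0(m+2).$$

Take $m=8n+7$ and put $b_n=a_n+a_{n+1}$, so that $b_{n+1}\ge Ab_n$. With $c=4RE_0\log t$, formula (3.1) gives
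$$\log h_\beta\le8c\,\frac{A}{A-1}\,b_n+O(n),\qquad-\log\xi_\beta\ge cAb_n-O(1).$$
The lower limit of $-\log\xi_\beta/\log h_\beta$ along these stages is therefore at least
$$\frac{A-1}{8}\ge\frac{k}{400}-\frac38>\frac{k}{500}.$$
Theorem A now follows from Lemma 1 of 1.3. ∎

### 5.5 Proof of Theorem B

Consider the moment just before the long twist of round 0 in stage $m$. The carrier holds $b\asymp\vartheta^2\rho$, with $\rho$ as in 3.4. Let $\alpha$ be an index of the $x$-move attached to $v=1'$.

We have $S_\alpha\asymp\rho$, and $\alpha$ is about to be used $N_{1'}\asymp\vartheta^2$ times with this value of $S_\alpha$. Hence
$$\xi_\alpha\ge c\,\vartheta^2S_\alpha\ge c'b.$$

By (5.1), $H_\alpha\asymp1/b$, so $\xi_\alpha H_\alpha$ is bounded below. The $a_n$ grow geometrically, so $\log H_\alpha=O(\log\vartheta)$. Thus $\xi_\alpha\ge H_\alpha^\eta S_\alpha$ for some $\eta\in(0,1)$ and all large $m$. Lemma 3 of 1.3 completes the proof. ∎
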